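\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calI}{\mathscr{I}}
\newcommand{\calK}{\mathscr{K}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calN}{\mathscr{N}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\calR}{\mathscr{R}}
\newcommand{\calS}{\mathscr{S}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\frc}{\mathfrak{c}}
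\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\MSNsp}{\mathsf{MSN_{sp}}}
\newcommand{\LOCsp}{\mathsf{LOC_{sp}}}
\newcommand{\LLDsp}{\mathsf{LLD_{sp}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\card}{card}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title[Existence of localizable locally determined versions]{Existence and nonexistence of\\ localizable locally determined versions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouafia and De Pauw asked whether every saturated measurable space with negligibles has a localizable locally determined (lld) version. We show in ZFC that the answer is negative, even for a complete locally determined measure on the unit interval, and we characterize the spaces that have such a version. It exists whenever the space has a generating collection of at most $\frc$ sets, each of cellularity at most $\aleph_1$, and neither cardinal can be increased. With no hypothesis on the space, we prove that a cccc version exists, and that an lld version exists up to weak equality almost everywhere.
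\end{abstract}

\maketitle

\tableofcontents

\section{Foreword}

For a semi-finite measure space, the canonical map from $\mathbf{L}_\infty$ to the dual of $\mathbf{L}_1$ is onto exactly when the measure algebra is Dedekind complete \cite[243G]{FREMLIN}. When this fails, one would like to replace the space by a better one, in a way that involves no arbitrary choice. Bouafia and De Pauw \cite{BDP} gave this problem a precise form. They work with saturated \emph{measurable spaces with negligibles} (MSNs), that is, triples $(X,\calA,\calN)$ in which $\calA$ is a $\sigma$-algebra on $X$ and $\calN\subset\calA$ is a $\sigma$-ideal of $\calP(X)$. A collection of measurable sets is \emph{generating} if its supremum in $\calA/\calN$ is $1$. The MSN is \emph{localizable} if $\calA/\calN$ is Dedekind complete, and \emph{locally determined} if the measurability of a set can be tested on the members of any generating collection. It is \emph{lld} if it is both. The basic examples are the \emph{cccc} MSNs, namely the coproducts of MSNs that satisfy the countable chain condition (ccc).

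Saturated MSNs and supremum preserving maps, taken modulo equality almost everywhere, form a category $\MSNsp$. Its localizable objects and its lld objects form full subcategories $\LOCsp$ and $\LLDsp$. An \emph{lld version} of $X$ is a morphism $\hat X\to X$, with $\hat X$ lld, through which each morphism from an lld MSN to $X$ factors in exactly one way. Localizable versions and cccc versions are defined likewise. The main existence theorem of \cite{BDP} reads as follows.

\begin{Theorem*}[{\cite[7.4 and 7.6]{BDP}}]
Assume that the saturated MSN $X$ has a generating collection $\calE$ of ccc sets. Then $X$ has a cccc version. If in addition $\card\calE\leq\frc$ and the members of $\calE$ are countably separated, then the cccc version is an lld version.
\end{Theorem*}

The general question raised there, and left open \cite[Foreword and 5.5]{BDP}, is whether every saturated MSN has an lld version. Equivalently, does the forgetful functor $\LLDsp\to\MSNsp$ have a right adjoint? Our first result answers this question and finds the exact cardinal bounds in the theorem above. The \emph{cellularity} of a measurable set is the supremum of the cardinals of the almost disjointed collections of its non negligible measurable subsets; thus ccc means cellularity at most $\aleph_0$.

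\begin{Theorem*}
The following hold in ZFC.
\begin{enumerate}
\item[(1)] Every saturated MSN has a cccc version, \ref{cccc}.
\item[(2)] A saturated MSN has an lld version as soon as it has a generating collection of at most $\frc$ sets, each of cellularity at most $\aleph_1$. If these sets are ccc, the lld version is the cccc version, \ref{positive}.
\item[(3)] In \textup{(2)}, $\frc$ cannot be replaced by $\frc^+$. There is a complete locally determined measure on $[0,1]$ which measures all Borel sets, has a generating collection of $\frc^+$ sets of measure $1$, and whose MSN has no lld version, \ref{example1}.
\item[(4)] In \textup{(2)}, $\aleph_1$ cannot be replaced by $\aleph_2$. There is a saturated MSN of cellularity $\aleph_2$ with no lld version, \ref{example2}.
\end{enumerate}
\end{Theorem*}

So countable separation is not needed when $\card\calE\leq\frc$, and it does not suffice when $\card\calE=\frc^+$. The examples also show that $\LOCsp\to\MSNsp$ has no right adjoint and that coequalizers may fail to exist in each of the three categories, \ref{categories}. This settles the row on coequalizers in \cite[Table~1]{BDP}.

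Behind (2), (3) and (4) is a construction that applies to every $X$. Let $\frB$ be the Dedekind completion of $\calA/\calN$. A point of $X$ does not tell us whether it belongs to a given $b\in\frB$, so we attach to it a \emph{label}, a partial function from $\frB$ to $\{0,1\}$ which answers some of these questions. Let $W$ be the set of labeled points, ordered by extension of labels. Its conegligible sets are generated by an explicit collection of upward closed sets, which we call \emph{rules}, and which express that the answers are coherent.

\begin{Theorem*}
Let $X$ be any saturated MSN.
\begin{enumerate}
\item[(1)] The MSN $W$ is lld. Every morphism from an lld MSN to $X$ factors through $W$, uniquely up to weak equality almost everywhere, \ref{weak}.
\item[(2)] $X$ has an lld version if and only if there is a rule $R$ such that every measurable subset of $W$ is almost equal to a union of connected components of the ordered set $R$. In that case the lld version is the set of components of $R$, \ref{criterion}.
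\end{enumerate}
\end{Theorem*}

Here, following Pavlov \cite{PAVLOV}, two maps are \emph{weakly equal almost everywhere} if they induce the same homomorphism of Boolean algebras. By (1), the desired right adjoint does exist once such maps are identified. We also characterize, among the MSNs with a generating collection of ccc sets, those whose cccc version is an lld version, \ref{cccc=lld}. When the collection has at most $2^{\frc}$ members, the condition is a fiberwise form of countable separation: off a negligible set, countably many measurable subsets of the cccc version should separate any two of its points that lie above the same point of $X$.

Several ideas come from elsewhere. The use of one coordinate for each element of a complete Boolean algebra goes back to Bing's Example G \cite{BING} and to Fremlin's localizable measure that is not strictly localizable \cite[216E]{FREMLIN}. Proposition \ref{patch} extends the known argument that makes $\frc$ almost disjoint sets disjoint in a localizable space, see \cite{FREMLIN78} and \cite[7.6(A)]{BDP}. The counting in Lemma \ref{free} is that of \cite[216D]{FREMLIN}. In Section \ref{sec:ex1} we extend Lebesgue measure by means of independent sets, in the spirit of \cite{KO}. Section \ref{sec:ex2} is modeled on forcing with finite chains of countable sets \cite{TODORCEVIC}, although no knowledge of forcing is required. Finally, we mention that Klein and K\"ostenberger \cite{KK} recently restored the $\mathbf L_1$--$\mathbf L_\infty$ duality for a class of statistical models by enlarging the $\sigma$-algebra. They assume pairwise disjoint supports, which excludes the difficulty studied here.

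\section{Measurable spaces with negligibles}

\begin{Empty}[Vocabulary]
All MSNs in this paper are saturated. We write $X$ for $(X,\calA,\calN)$, $\Bool(X)$ for $\calA/\calN$, and $A^\bullet$ for the class of a set $A$. A measurable subset of $X$ is regarded as an MSN with the induced structure. An \emph{essential supremum} of a collection of measurable sets is a set that represents its supremum in $\Bool(X)$. A collection is generating if and only if each non negligible measurable set meets one of its members in a non negligible set. A family $\la Z_i\ra_{i\in I}$ in $\calA$ is \emph{almost disjointed} if $Z_i\cap Z_j\in\calN$ for $i\neq j$. Local determination means that, for every generating $\calE\subset\calA$ and every $A\subset X$,
\[
\big[\,\forall E\in\calE: A\cap E\in\calA\,\big]\Rightarrow A\in\calA .
\]
It entails the same implication with $\calN$ in place of $\calA$.

A map $f\colon Y\to X$ between MSNs is \emph{measurable} if preimages of measurable sets are measurable and preimages of negligible sets are negligible. It then induces a Boolean homomorphism $f^*\colon\Bool(X)\to\Bool(Y)$. We call $f$ a \emph{morphism} if $f^*$ preserves all existing suprema. Morphisms that agree outside a negligible set are identified, and a morphism need only be defined on a conegligible set. Given morphisms $p\colon V\to X$ and $q\colon Y\to X$, a \emph{lift} of $q$ to $V$ is a morphism $r\colon Y\to V$ with $p\circ r=q$. Thus $[V,p]$ is an lld (cccc, localizable) version of $X$ if $V$ is lld (cccc, localizable) and each morphism to $X$ from an MSN with the same property has exactly one lift to $V$.
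\end{Empty}

\begin{Empty}[Elementary facts]\label{facts}
We use the following from \cite[3.7, 4.4, 4.6, 4.9, 5.1, 5.3]{BDP}.
\begin{enumerate}
\item[(A)] Every generating collection is refined by an almost disjointed generating collection of non negligible sets.
\item[(B)] In a ccc MSN, each collection of measurable sets has a countable subcollection whose union is an essential supremum of it. A ccc MSN is lld.
\item[(C)] Coproducts in $\MSNsp$ are disjoint unions, a set being measurable (negligible) when its trace on each summand is. Coproducts and measurable subsets of lld MSNs are lld.
\item[(D)] A locally determined MSN is the coproduct of any generating family of pairwise disjoint measurable subsets.
\end{enumerate}
\end{Empty}

\begin{Empty}[Boolean algebras]\label{boole}
We need three facts on suprema.
\begin{enumerate}
\item[(A)] A Boolean homomorphism is supremum preserving as soon as it sends sets with supremum $1$ to sets with supremum $1$. (Given $D$ with supremum $s$, consider $D\cup\{1\setminus s\}$.)
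\item[(B)] If $\frB$ is Dedekind complete, $h\colon\frB\to\frC$ is onto and supremum preserving, and $g\circ h$ is supremum preserving, then so is $g$. (Write a subset of $\frC$ as $h(D)$.)
\item[(C)] A Boolean algebra $\frA$ is an order dense subalgebra of a Dedekind complete algebra $\frB$, its \emph{Dedekind completion}. The inclusion is supremum preserving. Each supremum preserving homomorphism from $\frA$ to a Dedekind complete algebra has a unique supremum preserving extension to $\frB$, \cite[314T]{FREMLIN}.
\end{enumerate}
Whenever an MSN $X$ is under discussion, $\frB$ denotes the Dedekind completion of $\Bool(X)$. If $q\colon Y\to X$ is a morphism and $Y$ is localizable, $\bar q\colon\frB\to\Bool(Y)$ denotes the extension of $q^*$.
\end{Empty}

\begin{Empty}[The Engelking--Kar\l owicz Theorem]\label{EK}
Since $\frc^{\aleph_0}=\frc$, the theorem of \cite{EK} gives the following. \emph{If $\card\Lambda\leq2^{\frc}$ and $0<\card S\leq\frc$, there is a family $\la f_t\ra_{t\in\{0,1\}^{\N}}$ of maps $\Lambda\to S$ such that every map from a countable subset of $\Lambda$ to $S$ is a restriction of some $f_t$.}
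\end{Empty}

\begin{Lemma}\label{free}
Let $\card J_0=\aleph_1$ and $\card J_1\geq\aleph_2$, and let $L_i$ be a countable set for each $i\in J_0\cup J_1$. There are $i\in J_0$ and $j\in J_1$ such that $j\notin L_i$ and $i\notin L_j$.
\end{Lemma}

\begin{proof}
Choose $j\in J_1\setminus\bigcup_{i\in J_0}L_i$, and then $i\in J_0\setminus L_j$.
\end{proof}

\section{Coproducts and existence of cccc versions}

Given an almost disjointed family $\la Z_i\ra_{i\in I}$ in an MSN $X$, we write
\[
\tilde X=\coprod_{i\in I}Z_i=\{(x,i):i\in I,\ x\in Z_i\}
\]
and we let $p\colon\tilde X\to X$ be the morphism $(x,i)\mapsto x$. The next lemma isolates a mechanism from the proof of \cite[7.1]{BDP}.

\begin{Lemma}\label{lifting}
Let $Y$ be locally determined and let $q\colon Y\to X$ be a morphism such that $\la q^{-1}(Z_i)\ra_{i\in I}$ is generating.
\begin{enumerate}
\item[(A)] If $r$ is a lift of $q$ to $\tilde X$ and $i\in I$, then $r(y)=(q(y),i)$ for almost every $y\in q^{-1}(Z_i)$. In particular, there is at most one lift.
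\item[(B)] A lift exists if there are pairwise disjoint sets $Y_i\subset q^{-1}(Z_i)$ such that each $q^{-1}(Z_i)\setminus Y_i$ is negligible.
\end{enumerate}
\end{Lemma}

\begin{proof}
(A) The set $p^{-1}(Z_i)\setminus(Z_i\times\{i\})$ is negligible, because the family is almost disjointed. So is its preimage under $r$, which gives the formula. Uniqueness follows by local determination.

(B) The family $\la Y_i\ra_{i\in I}$ is generating, so its union is conegligible. Put $r(y)=(q(y),i)$ for $y\in Y_i$. For $G\subset\tilde X$ and $G_i=\{x:(x,i)\in G\}$ we have
\[
r^{-1}(G)\cap Y_i=q^{-1}(G_i)\cap Y_i .
\]
Hence $r$ is measurable, by local determination. If $\calG$ is generating in $\tilde X$, then $Z_i$ is an essential supremum of $\{G_i:G\in\calG\}$, and therefore $Y_i$ is one of $\{r^{-1}(G)\cap Y_i:G\in\calG\}$. It follows that $r^{-1}(\calG)$ is generating, and $r$ is a morphism by \ref{boole}(A).
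\end{proof}

\begin{Theorem}\label{cccc}
Let $X$ be any MSN and let $\la Z_i\ra_{i\in I}$ be a maximal almost disjointed family of non negligible ccc measurable subsets of $X$. Then $[\tilde X,p]$ is a cccc version of $X$.
\end{Theorem}

\begin{proof}
Such a family, possibly empty, exists by Zorn's Lemma, and $\tilde X$ is cccc. In view of the universal property of coproducts, it is enough to show that a morphism $q\colon Y\to X$ has a unique lift when $Y$ is ccc.

Let $\calK$ consist of the measurable subsets of $X$ whose preimage under $q$ is negligible. We claim that $\calK\cup\{Z_i:i\in I\}$ is generating. Let $A$ be a non negligible measurable set whose intersection with each member of $\calK$ is negligible. Then every non negligible measurable subset of $A$ has a non negligible preimage. As $Y$ is ccc, so is $A$. By maximality, some $A\cap Z_i$ is not negligible. This proves the claim.

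Since $q$ is a morphism, it follows that $\la q^{-1}(Z_i)\ra_{i\in I}$ is generating. Only countably many of these sets are non negligible. Enumerate them and remove from each the union of its predecessors; for the other indices put $Y_i=\emptyset$. Lemma \ref{lifting} now applies.
\end{proof}

\begin{Empty}[Taggings]\label{tagging}
A \emph{tagging} of an almost disjointed family $\la Z_i\ra_{i\in I}$ consists, for each $i$, of a conegligible subset $U_i$ of $Z_i$, a countable set $K_i$, and a map $\theta_i\colon U_i\to\{0,1\}^{K_i}$ with measurable coordinates, subject to the following condition:
\begin{quote}
if $i\neq j$ and $x\in U_i\cap U_j$, then $\theta_i(x)$ and $\theta_j(x)$ differ at some point of $K_i\cap K_j$.
\end{quote}
A tagging exists if $\card I\leq\frc$: take $K_i=\N$ and let the $\theta_i$ be distinct constants.
\end{Empty}

\begin{Proposition}\label{patch}
Let $\la Z_i\ra_{i\in I}$ be an almost disjointed generating family in $X$ that admits a tagging. If each $Z_i$ has an lld version $\hat Z_i$, then $\coprod_{i\in I}\hat Z_i$, with its natural morphism to $X$, is an lld version of $X$.
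\end{Proposition}

\begin{proof}
The coproduct is lld. Let $Y$ be lld and let $q\colon Y\to X$ be a morphism. For $\lambda\in K_i$ put $U_{i,\lambda}=\{x\in U_i:\theta_i(x)(\lambda)=1\}$. For $\lambda\in\bigcup_iK_i$ let $S_\lambda$ be an essential supremum of the sets $q^{-1}(U_{i,\lambda})$, where $i$ ranges over the indices such that $\lambda\in K_i$. For each such $i$, almost disjointness shows that $S_\lambda\cap q^{-1}(Z_i)$ and $q^{-1}(U_{i,\lambda})$ differ by a negligible set. As $K_i$ is countable,
\[
Y_i=\big\{y\in q^{-1}(U_i):\ind_{S_\lambda}(y)=\theta_i(q(y))(\lambda)\text{ for all }\lambda\in K_i\big\}
\]
is conegligible in $q^{-1}(Z_i)$. The sets $Y_i$ are pairwise disjoint, by the definition of a tagging. Hence $Y$ is their coproduct, \ref{facts}(D).

Each restriction $q\colon Y_i\to Z_i$ has a unique lift $r_i$ to $\hat Z_i$, and together the $r_i$ define a lift of $q$. Let $r$ be any lift of $q$. Composing it with $\coprod_i\hat Z_i\to\tilde X$ and using \ref{lifting}(A), we see that $r$ maps almost all of $Y_i$ into $\hat Z_i$. So $r$ agrees with $r_i$ almost everywhere on $Y_i$ for every $i$, which proves uniqueness.
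\end{proof}

\section{The space of labeled points}

We begin with a way of recognizing lld MSNs.

\begin{Lemma}\label{recognition}
Let $V$ be a set, $\calI$ a $\sigma$-ideal of $\calP(V)$, and $\la C_b\ra_{b\in\frB}$ a family of subsets of $V$ indexed by a Dedekind complete Boolean algebra. Assume that
\begin{enumerate}
\item[(1)] $h\colon b\mapsto C_b^\bullet$ is a Boolean homomorphism $\frB\to\calP(V)/\calI$;
\item[(2)] if $D\subset\frB$ has supremum $1$, $N\subset V$, and $N\cap C_d\in\calI$ for all $d\in D$, then $N\in\calI$.
\end{enumerate}
Declare negligible the members of $\calI$, and measurable the sets that differ from some $C_b$ by a member of $\calI$. Then $V$ is an lld MSN, and $h\colon\frB\to\Bool(V)$ is onto and supremum preserving.
\end{Lemma}

\begin{proof}
By (2) and \ref{boole}(A), $h\colon\frB\to\calP(V)/\calI$ is supremum preserving. So every subset of $h(\frB)$ has a supremum in $\calP(V)/\calI$, and this supremum lies in $h(\frB)$. Countable unions represent suprema in $\calP(V)/\calI$. Therefore the measurable sets form a $\sigma$-algebra, and $V$ is a localizable MSN with $\Bool(V)=h(\frB)$.

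If $\calE$ is generating, then its supremum is $1$ in $\calP(V)/\calI$ as well. In that algebra, $S^\bullet=\sup_{E\in\calE}(S\cap E)^\bullet$ for every $S\subset V$. If all the $S\cap E$ are measurable, it follows that $S^\bullet\in h(\frB)$.
\end{proof}

\begin{Empty}[Labels and rules]\label{rules}
Fix an MSN $(X,\calA,\calN)$. A \emph{label} is a function from a subset of $\frB$ to $\{0,1\}$. An equation that involves values of a label is understood to assert that they are defined. Let $W$ be the set of pairs $(x,\sigma)$, where $x\in X$ and $\sigma$ is a label. We write $(x,\sigma)\sqsubseteq(x',\sigma')$ if $x=x'$ and $\sigma'$ extends $\sigma$. We put
\[
\varpi(x,\sigma)=x,\qquad C_b=\{(x,\sigma)\in W:\sigma(b)=1\}\quad(b\in\frB).
\]
The \emph{rules} are the members of the smallest collection $\calR\subset\calP(W)$ such that:
\begin{enumerate}
\item[(R1)] $\{(x,\sigma):\sigma(A^\bullet)=\ind_A(x)\}\in\calR$ for every $A\in\calA$;
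\item[(R2)] $\{(x,\sigma):\sigma(b\setminus c)=\sigma(b)(1-\sigma(c))\}\in\calR$ for all $b,c\in\frB$;
\item[(R3)] $W\in\calR$, and $\calR$ is closed under countable intersections;
\item[(R4)] if $D\subset\frB$ has supremum $1$ and $R_d\in\calR$ for $d\in D$, then $\bigcup_{d\in D}(C_d\cap R_d)\in\calR$.
\end{enumerate}
To prove that all rules have some property, it suffices to check that the sets with this property satisfy (R1)--(R4). We refer to this as \emph{induction on rules}. For instance, every rule is upward closed for $\sqsubseteq$.

A subset of $W$ is declared negligible if it is disjoint from some rule. By (R3), these sets form a $\sigma$-ideal. Hypothesis (1) of Lemma \ref{recognition} follows from (R2) and from (R1) with $A=X$. Hypothesis (2) follows from (R4). Thus $W$ becomes an lld MSN, and
\[
h\colon\frB\to\Bool(W),\qquad h(b)=C_b^\bullet,
\]
is onto and supremum preserving. By (R1), $\varpi^{-1}(A)^\bullet=h(A^\bullet)$ for $A\in\calA$. Hence $\varpi\colon W\to X$ is a morphism, and $\bar\varpi=h$.
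\end{Empty}

\begin{Lemma}\label{lifts}
Let $Y$ be lld and let $q\colon Y\to X$ be a morphism. A map $r\colon Y\to W$ of the form $r(y)=(q(y),\sigma_y)$ is a morphism if and only if the following holds.
\begin{enumerate}
\item[(L)] For each $b\in\frB$, the value $\sigma_y(b)$ is defined for almost every $y$, and $\{y:\sigma_y(b)=1\}$ is a measurable set that represents $\bar q(b)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $r$ is a morphism, then $r^*\circ h$ is a supremum preserving extension of $q^*$, so it equals $\bar q$. That $\sigma_y(b)$ is defined almost everywhere follows from (R2).

Assume (L). We show by induction on rules that $r^{-1}(R)$ is conegligible for each $R\in\calR$. Cases (R1) and (R2) hold because $\bar q$ is a homomorphism that extends $q^*$, and (R3) is clear. In case (R4), the sets $r^{-1}(C_d)$, $d\in D$, form a generating collection, since $\bar q$ is supremum preserving. Moreover $r^{-1}(C_d)\setminus r^{-1}(R)$ is contained in the negligible set $Y\setminus r^{-1}(R_d)$. Local determination completes the induction.

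Consequently, preimages of negligible sets are negligible. By (L), $r$ is measurable and $r^*\circ h=\bar q$. It is a morphism by \ref{boole}(B).
\end{proof}

\begin{Theorem}\label{weak}
Let $X$ be any MSN and let $Y$ be lld.
\begin{enumerate}
\item[(A)] Every morphism $q\colon Y\to X$ has a lift to $W$.
\item[(B)] If $r,r'\colon Y\to W$ are morphisms with $(\varpi\circ r)^*=(\varpi\circ r')^*$, then $r^*=r'^*$.
\end{enumerate}
In other words, $[W,\varpi]$ has the universal property of an lld version in the category obtained by identifying morphisms that are weakly equal almost everywhere.
\end{Theorem}

\begin{proof}
For (A), choose a representative $Y_b$ of each $\bar q(b)$, put $\sigma_y(b)=\ind_{Y_b}(y)$, and apply Lemma \ref{lifts}. In (B), $r^*\circ h$ and $r'^*\circ h$ agree on $\Bool(X)$, hence on $\frB$ by \ref{boole}(C), and $h$ is onto.
\end{proof}

\section{Existence of lld versions}

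A morphism usually has many lifts to $W$, since labels can be lengthened at will. We now determine when this freedom can be factored out.

\begin{Empty}[Decisive rules]\label{decisive}
The \emph{components} of a rule $R$ are the classes of the equivalence relation on $R$ generated by the restriction of $\sqsubseteq$ to $R$. Each of them is contained in a fiber of $\varpi$. We call $R$ \emph{decisive} if each $C_b$, and hence each measurable subset of $W$, differs by a negligible set from a union of components of $R$. Equivalently:
\begin{quote}
for each $b\in\frB$ there is a rule $R'$ such that no component of $R$ meets both $R'\cap C_b$ and $R'\setminus C_b$.
\end{quote}
Indeed, given such an $R'$, the union of the components that meet $R'\cap C_b$ agrees with $C_b$ on $R\cap R'$. The converse is immediate.
\end{Empty}

\begin{Empty}[A pair of morphisms]\label{pair}
Let $W'=\{(w,w')\in W^2:w\sqsubseteq w'\}$, with projections $\pi_1,\pi_2\colon W'\to W$. Declare $N\subset W'$ negligible if $\pi_1(N)$ is negligible in $W$. Since $\pi_1(N\cap\pi_1^{-1}(C_b))=\pi_1(N)\cap C_b$, the sets $\pi_1^{-1}(C_b)$ satisfy the hypotheses of Lemma \ref{recognition}. So $W'$ is an lld MSN, and $\pi_1$ is a morphism by \ref{boole}(B).

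Put $q=\varpi\circ\pi_1=\varpi\circ\pi_2$. By Lemma \ref{lifts}, $\pi_1$ satisfies (L). At each point of $W'$, the label given by $\pi_2$ extends the label given by $\pi_1$. Hence $\pi_2$ satisfies (L) too. Thus $\pi_1$ and $\pi_2$ are two lifts of $q$ to $W$, and $\pi_1^*=\pi_2^*$.
\end{Empty}

\begin{Lemma}\label{necessary}
Each of the following implies that a decisive rule exists.
\begin{enumerate}
\item[(A)] $X$ has an lld version or a localizable version.
\item[(B)] The pair $\pi_1,\pi_2$ has a coequalizer in one of $\MSNsp$, $\LOCsp$, $\LLDsp$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In both cases we first find a morphism $k\colon W\to V$ such that $k\circ\pi_1=k\circ\pi_2$ and $k^*$ is onto.

In case (A), let $[V,p]$ be the version and let $k$ be the lift of $\varpi$. Then $k\circ\pi_1$ and $k\circ\pi_2$ are lifts of the same morphism from the lld MSN $W'$, so they are equal. Also $k^*\circ\bar p=h$ by \ref{boole}(C), so $k^*$ is onto.

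In case (B), let $k$ be the coequalizer. The MSN $\{0,1\}$, in which all sets are measurable and only $\emptyset$ is negligible, is lld. Its Boolean algebra is finite, so each $\ind_{C_b}\colon W\to\{0,1\}$ is a morphism. Since $\pi_1^*=\pi_2^*$, we have $\ind_{C_b}\circ\pi_1=\ind_{C_b}\circ\pi_2$ almost everywhere. Hence $\ind_{C_b}$ factors through $k$, and $k^*$ is onto.

The set where $k\circ\pi_1$ and $k\circ\pi_2$ are defined and equal is conegligible in $W'$, so it contains $\pi_1^{-1}(R)$ for some rule $R$. This says that $k(w)=k(w')$ whenever $w\in R$ and $w\sqsubseteq w'$. Thus $k$ is constant on each component of $R$. As $k^*$ is onto, each $C_b$ is almost equal to a set $R\cap k^{-1}(B)$, which is a union of components.
\end{proof}

\begin{Theorem}\label{criterion}
An MSN $X$ has an lld version if and only if it has a decisive rule. If $R$ is decisive, the lld version is the set of components of $R$, with the quotient structure.
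\end{Theorem}

\begin{proof}
Necessity is in Lemma \ref{necessary}. Let $R$ be decisive, let $Q$ be the set of its components, and let $k\colon R\to Q$ be the quotient map. Define $p\colon Q\to X$ by $p\circ k=\varpi$. Declare $B\subset Q$ measurable (negligible) if $k^{-1}(B)$ is measurable (negligible) in $W$. Then $Q$ is a saturated MSN and $k^*\colon\Bool(Q)\to\Bool(W)$ is injective. It is onto because $R$ is decisive. Hence $Q$ is localizable, and $k$ and $p$ are morphisms. The preimage under $k$ of a generating collection is generating, so $Q$ inherits local determination from $W$.

We claim that if $Y$ is lld and $r,r'\colon Y\to W$ are lifts of the same morphism $q$, then
\begin{equation}\label{same}
k\circ r=k\circ r'.
\end{equation}
Outside a negligible set we may write $r(y)=(q(y),\sigma_y)$ and $r'(y)=(q(y),\sigma'_y)$. Let $\sigma''_y$ be the restriction of $\sigma_y$ to $\{b:\sigma_y(b)=\sigma'_y(b)\}$ and put $r''(y)=(q(y),\sigma''_y)$. As $r$ and $r'$ satisfy (L), so does $r''$. Therefore $r''$ is a morphism, and $r''(y)\in R$ for almost every $y$. For such $y$, both $r(y)$ and $r'(y)$ lie above $r''(y)$, hence in the same component of $R$. This proves \eqref{same}.

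By Theorem \ref{weak}, $p$ has a lift $s\colon Q\to W$. Now $s\circ k$ and the identity of $W$ are lifts of $\varpi$, so $k\circ s\circ k=k$ by \eqref{same}. By the definition of the negligible subsets of $Q$, this means that $k\circ s$ is the identity almost everywhere.

Finally, let $Y$ be lld, let $q\colon Y\to X$ be a morphism, and let $r$ be a lift of $q$ to $W$. Then $k\circ r$ is a lift of $q$ to $Q$. If $t$ is any lift of $q$ to $Q$, then $s\circ t$ is a lift of $q$ to $W$, and \eqref{same} gives $t=k\circ s\circ t=k\circ r$.
\end{proof}

\begin{Corollary}\label{aleph1}
An MSN $X$ of cellularity at most $\aleph_1$ has an lld version, whose underlying set can be taken to be $X$.
\end{Corollary}

\begin{proof}
The components of the rule $W$ are the fibers of $\varpi$, since $(x,\emptyset)\sqsubseteq(x,\sigma)$ for every $\sigma$. We show that this rule is decisive. Let $b\in\frB$. By order density, the sets $A\in\calA$ with $A^\bullet\leq b$ or $A^\bullet\leq1\setminus b$ form a generating collection. Refine it to an almost disjointed generating family $\la A_\xi\ra_{\xi<\gamma}$ with $\gamma\leq\omega_1$. Replacing $A_\xi$ by $A_\xi\setminus\bigcup_{\eta<\xi}A_\eta$ changes it only by a negligible set, so we may assume that these sets are pairwise disjoint. Let $B$ be the union of those $A_\xi$ for which $A_\xi^\bullet\leq b$. Then $\varpi^{-1}(B)$ and $C_b$ agree almost everywhere on each $\varpi^{-1}(A_\xi)$. As $W$ is locally determined, they differ by a negligible set.
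\end{proof}

\begin{Theorem}\label{positive}
Assume that $X$ has a generating collection $\calE$ such that $\card\calE\leq\frc$ and each member of $\calE$ has cellularity at most $\aleph_1$. Then $X$ has an lld version. If the members of $\calE$ are ccc, it coincides with the cccc version.
\end{Theorem}

\begin{proof}
Refine $\calE$ to a family $\la Z_i\ra_{i\in I}$ as in \ref{facts}(A). Each member of $\calE$ contains at most $\aleph_1$ of the $Z_i$. Thus $\card I\leq\frc$, and the family has a tagging. Corollary \ref{aleph1} and Proposition \ref{patch} give the lld version. If the $Z_i$ are ccc, each is its own lld version, so the lld version of $X$ is $\tilde X$. The family, being generating, is maximal in the sense of Theorem \ref{cccc}, so $\tilde X$ is also the cccc version.
\end{proof}

\section{Locally ccc MSNs}

\begin{Empty}\label{setting}
In this section $X$ is \emph{locally ccc}, that is, it has a generating collection of ccc sets. We fix an almost disjointed generating family $\la Z_i\ra_{i\in I}$ of non negligible ccc sets, so that $[\tilde X,p]$ is the cccc version of $X$. Each inclusion $\iota_i\colon Z_i\to X$ is a morphism with localizable domain. For $b\in\frB$ we choose any representative $Z_{i,b}\subset Z_i$ of $\bar\iota_i(b)$. To each $x\in Z_i$ we attach the everywhere defined label
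\[
\tau_i(x)\colon b\mapsto\ind_{Z_{i,b}}(x).
\]
\end{Empty}

\begin{Lemma}\label{support}
For every rule $R$ and every $i\in I$, there are a conegligible subset $U$ of $Z_i$ and a countable set $K\subset\frB$ such that $(x,\tau_i(x)|_K)\in R$ for all $x\in U$.
\end{Lemma}

\begin{proof}
We argue by induction on rules, recalling that rules are upward closed. In cases (R1) and (R2), take $K=\{A^\bullet\}$ and $K=\{b,c,b\setminus c\}$ respectively, and use that $\bar\iota_i$ is a homomorphism extending $\iota_i^*$. In case (R3), intersect the sets $U$ and unite the sets $K$. In case (R4), let $U_d$ and $K_d$ correspond to $R_d$. The sets $Z_{i,d}$, $d\in D$, form a generating collection in $Z_i$. By \ref{facts}(B), there is a countable $D'\subset D$ such that $\bigcup_{d\in D'}Z_{i,d}$ is conegligible in $Z_i$. Then
\[
U=\Big(\bigcup_{d\in D'}Z_{i,d}\Big)\cap\bigcap_{d\in D'}U_d
\qquad\text{and}\qquad
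K=D'\cup\bigcup_{d\in D'}K_d
\]
are as required.
\end{proof}

\begin{Theorem}\label{cccc=lld}
In the setting of \ref{setting}, the following are equivalent.
\begin{enumerate}
\item[(A)] The cccc version $[\tilde X,p]$ is an lld version of $X$.
\item[(B)] The family $\la Z_i\ra_{i\in I}$ has a tagging.
\end{enumerate}
If $\card I\leq2^{\frc}$, they are also equivalent to:
\begin{enumerate}
\item[(C)] There is a map $\phi\colon\tilde X\to\{0,1\}^{\N}$ with measurable coordinates such that $(p,\phi)$ is injective on a conegligible subset of $\tilde X$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(B)$\Rightarrow$(A) follows from Proposition \ref{patch}.

(A)$\Rightarrow$(B) Let $k\colon W\to\tilde X$ be the lift of $\varpi$. By \ref{lifting}(A), for each $i$ there is a rule $R_i$ such that $k(x,\sigma)=(x,i)$ whenever $x\in Z_i$ and $(x,\sigma)\in R_i$. Let $U_i$ and $K_i$ be given by Lemma \ref{support} for $R_i$ and $i$, and put $\theta_i(x)=\tau_i(x)|_{K_i}$. Suppose that $x\in U_i\cap U_j$ and that $\theta_i(x)$ and $\theta_j(x)$ agree on $K_i\cap K_j$. They have a common extension $\sigma$, and $(x,\sigma)\in R_i\cap R_j$. Thus $(x,i)=k(x,\sigma)=(x,j)$, that is, $i=j$.

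Condition (C) says that there is a tagging in which all the $K_i$ equal $\N$. It remains to derive it from (B) when $\card I\leq2^{\frc}$. Apply \ref{EK} with $\Lambda=\bigcup_iK_i$ and $S=\N$. For each $i$, choose $t_i\in\{0,1\}^{\N}$ such that $f_{t_i}$ is injective on $K_i$. For $x\in U_i$ put
\[
\phi(x,i)=\Big(t_i,\ \big\{f_{t_i}(\lambda):\lambda\in K_i,\ \theta_i(x)(\lambda)=1\big\}\Big)\in\{0,1\}^{\N}\times\calP(\N)\cong\{0,1\}^{\N},
\]
and let $\phi$ be constant on the rest of $\tilde X$. Its coordinates are measurable. Suppose that $x\in U_i\cap U_j$ and $\phi(x,i)=\phi(x,j)=(t,P)$. For $\lambda\in K_i\cap K_j$, the injectivity of $f_t$ on $K_i$ and on $K_j$ gives $\theta_i(x)(\lambda)=\ind_P(f_t(\lambda))=\theta_j(x)(\lambda)$. Hence $i=j$.
\end{proof}

\section{A measure space with no lld version}\label{sec:ex1}

\begin{Empty}[Construction]\label{measure}
Let $I$ be a set of cardinal $\frc^+$ and let $\la f_t\ra_{t\in\{0,1\}^{\N}}$ be given by \ref{EK} for $\Lambda=I$ and $S=\{0,1\}$. There are pairwise disjoint sets $H_t\subset[0,1]$, $t\in\{0,1\}^{\N}$, each of outer Lebesgue measure $1$, see \cite[419I]{FREMLIN}. For $i\in I$ and countable $L\subset I\setminus\{i\}$ put
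\[
Z_i=\bigcup\{H_t:f_t(i)=1\},\qquad E_{i,L}=Z_i\setminus\bigcup_{l\in L}Z_l .
\]
By the choice of the $f_t$, the following holds, where $i=j$ is allowed.
\begin{equation}\label{thick}
\text{If $i,j\notin L\cup L'$, then $E_{i,L}\cap E_{j,L'}$ contains some $H_t$.}
\end{equation}

Let $\calN_i$ be the $\sigma$-ideal of those $N\subset[0,1]$ such that $N\cap E_{i,L}$ is Lebesgue null for some $L$. By \eqref{thick}, a Borel set belongs to $\calN_i$ if and only if it is Lebesgue null. Hence, with $\ominus$ denoting symmetric difference and $\calL^1$ Lebesgue measure, the formula $\mu_i(B\ominus N)=\calL^1(B)$ defines a complete probability measure on
\[
\calA_i=\{B\ominus N:B\text{ is Borel and }N\in\calN_i\},
\]
whose null ideal is $\calN_i$. Note that $[0,1]\setminus Z_i\in\calN_i$, and that $Z_j\in\calN_i$ for $j\neq i$. We define
\[
X=[0,1],\qquad\calA=\bigcap_{i\in I}\calA_i,\qquad\mu=\sum_{i\in I}\mu_i .
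\]

The measure $\mu$ is complete, with null ideal $\calN=\bigcap_i\calN_i$, and all Borel sets are measurable. A subset of $Z_i$ belongs to $\calA$ if and only if it belongs to $\calA_i$, and $\mu(A\cap Z_i)=\mu_i(A)$ for $A\in\calA$. Therefore $\mu$ is semi-finite and $\la Z_i\ra_{i\in I}$ is an almost disjointed generating family of sets of measure $1$. These sets are ccc and countably separated. If $A\cap Z_i\in\calA$ for all $i$, then $A\in\calA_i$ for all $i$. So $\mu$ is a locally determined measure: a set is measurable as soon as its traces on the sets of finite measure are.
\end{Empty}

\begin{Theorem}\label{example1}
The MSN $(X,\calA,\calN)$ of \ref{measure} has no lld version.
\end{Theorem}

\begin{proof}
By Theorem \ref{criterion}, we must show that no rule is decisive. We use the notation of \ref{setting}, choosing the representatives in the form $Z_{i,b}=Z_i\cap B_{i,b}$ with $B_{i,b}$ Borel.

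Let $R$ be a rule, and for each $i$ let $U_i$ and $K_i$ be given by Lemma \ref{support}. Apply \ref{EK} with $\Lambda=\bigcup_iK_i$ and with $S$ the set of Borel subsets of $[0,1]$. Each of the maps $K_i\ni b\mapsto B_{i,b}$ is a restriction of one of $\frc$ fixed maps. So there is a set $J\subset I$ of cardinal $\frc^+$ such that $B_{i,b}=B_{j,b}$ whenever $i,j\in J$ and $b\in K_i\cap K_j$. If $i,j\in J$ and $x\in U_i\cap U_j$, then $\tau_i(x)|_{K_i}$ and $\tau_j(x)|_{K_j}$ have a common extension $\sigma$, and the five points
\[
(x,\tau_i(x))\sqsupseteq(x,\tau_i(x)|_{K_i})\sqsubseteq(x,\sigma)\sqsupseteq(x,\tau_j(x)|_{K_j})\sqsubseteq(x,\tau_j(x))
\]
all belong to $R$. In particular, the first and the last lie in the same component.

Partition $J$ into $J_0$ and $J_1$ with $\card J_0=\aleph_1$ and $\card J_1=\frc^+$. Let $b=\sup_{i\in J_0}Z_i^\bullet\in\frB$. Since $\bar\iota_i$ is supremum preserving, $Z_{i,b}$ is conegligible in $Z_i$ for $i\in J_0$ and negligible for $i\in J_1$. Let $R'$ be any rule. By Lemma \ref{support}, for each $i\in J$ the set
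\[
U_i'=\big\{x\in U_i:(x,\tau_i(x))\in R'\text{ and }\tau_i(x)(b)=\ind_{J_0}(i)\big\}
\]
is conegligible in $Z_i$. So there is a countable $L_i\subset I\setminus\{i\}$ such that $E_{i,L_i}\setminus U_i'$ is Lebesgue null. Lemma \ref{free} provides $i\in J_0$ and $j\in J_1$ with $i,j\notin L_i\cup L_j$. By \eqref{thick}, $E_{i,L_i}\cap E_{j,L_j}$ is not Lebesgue null, so it contains a point $x\in U_i'\cap U_j'$. Now $(x,\tau_i(x))\in R'\cap C_b$ and $(x,\tau_j(x))\in R'\setminus C_b$, and these two points lie in the same component of $R$. As $R'$ is arbitrary, $R$ is not decisive.
\end{proof}

\begin{Corollary}\label{categories}
Neither of the forgetful functors $\LLDsp\to\MSNsp$ and $\LOCsp\to\MSNsp$ has a right adjoint. There is a pair of morphisms between lld MSNs that has no coequalizer in any of the categories $\MSNsp$, $\LOCsp$, $\LLDsp$.
\end{Corollary}

\begin{proof}
The MSN of \ref{measure} has no decisive rule. Apply Lemma \ref{necessary}.
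\end{proof}

\section{An MSN of cellularity $\aleph_2$ with no lld version}\label{sec:ex2}

Under the Continuum Hypothesis, the preceding example has cellularity $\aleph_2$. If $\frc\geq\aleph_2$, Theorem \ref{positive} shows that an example of that cellularity cannot be locally ccc. The construction below works in ZFC.

An \emph{operation} is a map $F$ from the finite subsets of $\omega_2$ to the countable subsets of $\omega_2$. A set $M\subset\omega_2$ is \emph{$F$-closed} if $F(u)\subset M$ for every finite $u\subset M$. Each countable set is contained in a countable $F$-closed set. The next proof starts from the standard stationary collection of $\aleph_2$ countable subsets of $\omega_2$, cf.\ \cite{BT}.

\begin{Lemma}\label{order}
There is a strict partial order $\prec$ on $\omega_2$ such that the sets $\dn\alpha=\{\beta:\beta\prec\alpha\}$ have the following properties.
\begin{enumerate}
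\item[(A)] Each $\dn\alpha$ is countable.
\item[(B)] For every operation $F$, some $\dn\alpha$ is $F$-closed.
\item[(C)] For every $\alpha$ there are $\aleph_2$ elements $\gamma$ such that $\dn\gamma=\dn\alpha\cup\{\alpha\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\omega_1\leq\delta<\omega_2$ fix a bijection $e_\delta\colon\omega_1\to\delta$. Let $\calS$ consist of the singletons of $\omega_2$ and of the sets $\{e_\delta(\eta):\eta<\xi\}$, where $\xi<\omega_1$. Then $\card\calS=\aleph_2$. For every operation $F$, some member of $\calS$ is $F$-closed. Indeed, closing off in countably many steps, we first find an $F$-closed ordinal $\delta\in[\omega_1,\omega_2)$, and then $\xi<\omega_1$ such that $\{e_\delta(\eta):\eta<\xi\}$ is $F$-closed.

Let $\la s_\alpha\ra_{\alpha<\omega_2}$ list each member of $\calS$ exactly $\aleph_2$ times, and define recursively
\[
P_\alpha=\bigcup\big\{P_\beta\cup\{\beta\}:\beta\in s_\alpha,\ \beta<\alpha\big\}.
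\]
By induction, $P_\alpha$ is a countable subset of $\alpha$, and $P_\beta\subset P_\alpha$ whenever $\beta\in P_\alpha$. Thus the relation $\beta\prec\alpha\Leftrightarrow\beta\in P_\alpha$ is a strict partial order that satisfies (A). For (C), take any $\gamma>\alpha$ with $s_\gamma=\{\alpha\}$. For (B), choose $s\in\calS$ closed under the operation $u\mapsto F(u)\cup\bigcup_{\beta\in u}P_\beta$, and then $\alpha>\sup s$ with $s_\alpha=s$. We get $P_\alpha=s$.
\end{proof}

\begin{Empty}[Construction]\label{chains}
From now on, a \emph{chain} is a subset of $\omega_2$ that is totally ordered by $\prec$. For $M\subset\omega_2$, let $T_M$ be the nonempty set of maximal chains of $M$. We give it the topology whose basic open sets are the sets $\{G\in T_M:u\subset G\}$, for finite chains $u\subset M$. It is second countable if $M$ is countable. It is always a Baire space: given a finite chain and a sequence of dense open sets, extend the chain successively so that its basic set enters each of them, and extend the union to a maximal chain.

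Let $X=\calP(\omega_2)$. For finite $u\subset\omega_2$ put $A_u=\{x\in X:u\subset x\}$. Let $\calA_0$ be the $\sigma$-algebra generated by these sets, and let $\calN_0$ consist of those $A\in\calA_0$ for which $A\cap T_{\omega_2}$ is meager in $T_{\omega_2}$. Our MSN $(X,\calA,\calN)$ is the saturation of $(X,\calA_0,\calN_0)$. That is, $\calN$ consists of the subsets of members of $\calN_0$, and $\calA=\{A\ominus N:A\in\calA_0,\ N\in\calN\}$.

Write $a_u=A_u^\bullet$. Then $a_u\wedge a_v=a_{u\cup v}$, and $a_u\neq0$ if and only if $u$ is a chain. For $A\in\calA_0$, the set $A\cap T_{\omega_2}$ is Borel, so it is either meager or comeager in some nonempty basic open set. Hence every nonzero element of $\Bool(X)$, and so of $\frB$, lies above some nonzero $a_u$. This shows that the cellularity of $X$ is at most $\aleph_2$. It equals $\aleph_2$, because the elements $\gamma$ in \ref{order}(C) are pairwise incomparable.

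Each chain $G$ defines a label $\sigma_G$, as follows:
\[
\sigma_G(b)=\begin{cases}
1&\text{if $a_u\leq b$ for some finite $u\subset G$,}\\
0&\text{if $a_u\leq1\setminus b$ for some finite $u\subset G$,}
\end{cases}
\]
and $\sigma_G(b)$ is undefined otherwise. The two cases exclude each other, since $G$ is a chain. If $G\subset G'$, then $\sigma_{G'}$ extends $\sigma_G$.
\end{Empty}

\begin{Empty}[Generic statements]\label{generic}
Consider a statement $\Phi(x,G)$ about a point $x\in X$ and a chain $G$. We say that it holds \emph{generically}, with \emph{witness} an operation $F$, if for every countable $F$-closed set $M$ there is a comeager set $\Gamma\subset T_M$ such that
\[
\Phi(x,G)\text{ holds whenever }G\in\Gamma\text{ and }x\cap M=G .
\]
This notion obeys two principles.
\begin{enumerate}
\item[(G1)] If each of countably many statements holds generically, so does their conjunction.
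\item[(G2)] Let $D\subset\frB$ have supremum $1$, and let $\Phi_d$ hold generically for each $d\in D$. Then generically there is $d\in D$ such that $\sigma_G(d)=1$ and $\Phi_d(x,G)$ holds.
\end{enumerate}

For (G1), take the pointwise union of the witnesses. To prove (G2), let $F_d$ be a witness for $\Phi_d$. For each finite chain $u$ choose $d(u)\in D$ with $a_u\wedge d(u)\neq0$, and then a finite chain $u^+\supset u$ with $a_{u^+}\leq d(u)$. Put
\[
F(v)=\bigcup\big\{u^+\cup F_{d(u)}(v'):u\subset v\text{ is a chain and }v'\subset v\big\}.
\]
Let $M$ be countable and $F$-closed. For each finite chain $u\subset M$, we have $u^+\subset M$ and $M$ is $F_{d(u)}$-closed. Let $\Gamma_u\subset T_M$ be a comeager set corresponding to $\Phi_{d(u)}$. The set of those $G\in T_M$ that contain $u^+$ for some finite chain $u\subset M$ is open and dense. Its intersection with the countably many sets $\Gamma_u$ is the required $\Gamma$.
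\end{Empty}

\begin{Lemma}\label{genericrule}
For every rule $R$, generically $(x,\sigma_G)\in R$.
\end{Lemma}

\begin{proof}
We argue by induction on rules. Cases (R3) and (R4) are (G1) and (G2). Taking the $\Phi_d$ trivially true in (G2), we see that if $\sup D=1$, then generically $\sigma_G(d)=1$ for some $d\in D$. With $D=\{b\wedge c,\ b\setminus c,\ c\setminus b,\ 1\setminus(b\vee c)\}$, this gives case (R2).

For (R1), let $\calG$ be the collection of those $A\in\calA$ such that $\sigma_G(A^\bullet)=\ind_A(x)$ generically. Each $A_{\{\alpha\}}$ belongs to $\calG$, with witness the constant operation $\{\alpha\}$. Indeed, let $\alpha\in M$, $G\in T_M$ and $x\cap M=G$. If $\alpha\in x$, then $\alpha\in G$ and $\sigma_G(a_{\{\alpha\}})=1$. Otherwise, by maximality, $G$ contains an element incomparable with $\alpha$, and $\sigma_G(a_{\{\alpha\}})=0$.

Clearly $\calG$ is closed under complements. Let $B=\bigcup_nB_n$ with $B_n\in\calG$. Generically, $\sigma_G(B_n^\bullet)=\ind_{B_n}(x)$ for all $n$, and $\sigma_G$ takes the value $1$ either at some $B_n^\bullet$ or at $1\setminus B^\bullet$. In the first case, $x\in B$ and $\sigma_G(B^\bullet)=1$. In the second, $\sigma_G$ vanishes at $B^\bullet$ and at every $B_n^\bullet$, so $x\notin B$. Thus $B\in\calG$, and we conclude that $\calA_0\subset\calG$.

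Finally, if $N\in\calN_0$, then generically $\ind_N(x)=\sigma_G(0)=0$. So a set that differs from a member of $\calA_0$ by a subset of $N$ belongs to $\calG$. Hence $\calG=\calA$.
\end{proof}

\begin{Theorem}\label{example2}
The MSN of \ref{chains} has cellularity $\aleph_2$ and has no lld version.
\end{Theorem}

\begin{proof}
Let $R$ be a rule. We show that it is not decisive. By Lemma \ref{genericrule} and \ref{order}(B), there are $\alpha<\omega_2$ and, with $M=\dn\alpha$, a comeager set $\Gamma\subset T_M$ such that
\begin{equation}\label{root}
(x,\sigma_G)\in R\quad\text{whenever $G\in\Gamma$ and $x\cap M=G$.}
\end{equation}
Let $J=\{\gamma:\dn\gamma=M\cup\{\alpha\}\}$. Its elements are pairwise incomparable. Partition it into $J_0$ and $J_1$, of cardinals $\aleph_1$ and $\aleph_2$, and put $b=\sup_{\gamma\in J_0}a_{\{\gamma\}}\in\frB$. If a chain $G$ contains $\gamma\in J$, then $\sigma_G(b)=\ind_{J_0}(\gamma)$.

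Let $R'$ be any rule, and let $F'$ be a witness for it in Lemma \ref{genericrule}. For each $\gamma\in J$, use \ref{order}(A) to choose a countable $F'$-closed set $M_\gamma$ that contains $\gamma$ and is downward closed for $\prec$. There is a comeager set $\Gamma_\gamma\subset T_{M_\gamma}$ such that
\begin{equation}\label{branch}
(x,\sigma_G)\in R'\quad\text{whenever $G\in\Gamma_\gamma$ and $x\cap M_\gamma=G$.}
\end{equation}
Put $M_\gamma^+=\{\beta\in M_\gamma:\gamma\prec\beta\}$. Because $\dn\gamma=M\cup\{\alpha\}$ and $\dn\alpha=M$, the map
\[
T_M\times T_{M_\gamma^+}\to T_{M_\gamma},\qquad(G,H)\mapsto G\cup\{\alpha,\gamma\}\cup H,
\]
is a homeomorphism onto the open set of maximal chains that contain $\gamma$. The preimage of $\Gamma_\gamma$ is therefore comeager. By the Kuratowski--Ulam Theorem \cite[Theorem~15.1]{OXTOBY}, a comeager subset of a product of two second countable spaces has comeager sections over a comeager set. Since $T_{M_\gamma^+}$ is a nonempty Baire space, it follows that
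\[
\Gamma_\gamma^-=\big\{G\in T_M:G\cup\{\alpha,\gamma\}\cup H\in\Gamma_\gamma\text{ for some }H\in T_{M_\gamma^+}\big\}
\]
is comeager in $T_M$.

By Lemma \ref{free}, there are $\gamma\in J_0$ and $\delta\in J_1$ with $\gamma\notin M_\delta$ and $\delta\notin M_\gamma$. Choose $G\in\Gamma\cap\Gamma_\gamma^-\cap\Gamma_\delta^-$, and then $H\in T_{M_\gamma^+}$ and $H'\in T_{M_\delta^+}$ such that
\[
G_\gamma=G\cup\{\alpha,\gamma\}\cup H\in\Gamma_\gamma,\qquad G_\delta=G\cup\{\alpha,\delta\}\cup H'\in\Gamma_\delta .
\]
Put $x=G_\gamma\cup G_\delta$. As $M_\gamma$ is downward closed and does not contain $\delta$, it is disjoint from $\{\delta\}\cup H'$. Hence $x\cap M_\gamma=G_\gamma$. In the same way $x\cap M_\delta=G_\delta$, and clearly $x\cap M=G$.

By \eqref{root}, $(x,\sigma_G)\in R$. The points $(x,\sigma_{G_\gamma})$ and $(x,\sigma_{G_\delta})$ lie above it, so they belong to the same component of $R$. By \eqref{branch} and the choice of $b$, the first is in $R'\cap C_b$ and the second is in $R'\setminus C_b$. As $R'$ is arbitrary, $R$ is not decisive. The conclusion follows from Theorem \ref{criterion}.
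\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
J.~E. Baumgartner and A.~D. Taylor, \emph{Saturation properties of ideals in generic extensions. I}, Trans. Amer. Math. Soc. \textbf{270} (1982), 557--574.

\bibitem{BING}
R.~H. Bing, \emph{Metrization of topological spaces}, Canad. J. Math. \textbf{3} (1951), 175--186.

\bibitem{BDP}
Ph.~Bouafia and Th.~De~Pauw, \emph{Localizable locally determined measurable spaces with negligibles}, arXiv:2105.11331 (May 2021). Published as \emph{Radon-Nikod\'ymification of arbitrary measure spaces}, Extracta Math. \textbf{38} (2023), 139--203. Numbers cited refer to the 2021 preprint.

\bibitem{EK}
R.~Engelking and M.~Kar\l owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. \textbf{57} (1965), 275--285.

\bibitem{FREMLIN78}
D.~H. Fremlin, \emph{Decomposable measure spaces}, Z. Wahrsch. Verw. Gebiete \textbf{45} (1978), 159--167.

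\bibitem{FREMLIN}
D.~H. Fremlin, \emph{Measure theory}, vols. 2--4, Torres Fremlin, Colchester, 2001--2003.

\bibitem{KO}
S.~Kakutani and J.~C. Oxtoby, \emph{Construction of a non-separable invariant extension of the Lebesgue measure space}, Ann. of Math. (2) \textbf{52} (1950), 580--590.

\bibitem{KK}
I.~Klein and G.~K\"ostenberger, \emph{Can the $L^1$-$L^\infty$ duality be restored for non-dominated families of probability measures?}, arXiv:2605.04912 (2026).

\bibitem{OXTOBY}
J.~C. Oxtoby, \emph{Measure and category}, 2nd ed., Graduate Texts in Mathematics, vol.~2, Springer, New York, 1980.

\bibitem{PAVLOV}
D.~Pavlov, \emph{Gelfand-type duality for commutative von Neumann algebras}, J. Pure Appl. Algebra \textbf{226} (2022), 106884; arXiv:2005.05284.

\bibitem{TODORCEVIC}
S.~Todor\v{c}evi\'c, \emph{A note on the proper forcing axiom}, Axiomatic set theory, Contemp. Math., vol.~31, Amer. Math. Soc., Providence, 1984, pp.~209--218.

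\end{thebibliography}

\end{document}
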